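\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{ftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fdefinition}[ftheorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fexamples}[ftheorem]{Examples}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Av}{Av}
\newcommand{\g}{\mathfrak g}
\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\fC}{\mathfrak C}
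\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{Equivariant coherent sheaves on varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected reductive group act on a normal variety in characteristic zero. We describe the abelian category of equivariant coherent sheaves, and its bounded derived category, by representations of a quiver with relations. The vector spaces involved consist of the highest weight vectors on finitely many affine charts. This extends a theorem of S.~Kato [J. reine angew. Math. {\bf 581} (2005)] from vector bundles to all coherent sheaves and their complexes, and from regular group compactifications to varieties which need not be smooth or have a dense orbit. For group compactifications we obtain a presentation by relations of Chevalley--Serre type. We also determine the wonderful varieties for which a single toric chart suffices.
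\end{abstract}

\tableofcontents

\section*{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero, and $G$ is a connected reductive group over $k$ with a Borel subgroup $B=TU$. For a $G$-variety $X$, we write $\Coh^GX$ for the category of $G$-equivariant coherent sheaves. The problem is to translate this category into linear algebra.

For vector bundles the model is Klyachko's theorem \cite{Kl}: an equivariant bundle on a toric variety amounts to its general fiber together with one filtration for each boundary divisor. Kato \cite{Ka} proved the analogue for the regular compactifications of a reductive group $K$, acted on by a finite cover of $K\times K$. There the fiber is a representation, and the filtrations satisfy a transversality condition. Asok \cite{As} treated affine spherical varieties, and asked for a description on all normal varieties with a dense orbit. Asok and Parson \cite{AP} announced an extension of Kato's theorem to a class of toroidal spherical varieties.

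Filtrations of the general fiber do not detect torsion sheaves, and filtered spaces do not form an abelian category. The construction also needs one-parameter subgroups which reach the boundary divisors, and these need not exist outside the spherical case \cite{As}. On toric varieties, Perling \cite{Pe} reached all equivariant sheaves by recording the weight spaces of their sections over invariant affine open sets. A $G$-variety seldom has enough $G$-stable affine open sets. We use a finite family $\cA$ of $B$-stable ones, called an atlas (\S\ref{charts}), and attach to a sheaf $\cE$ the vector spaces
$$\Xi(\cE)(c,\lambda):=\{m\in\cE(c)\,;\ bm=\lambda(b)m\text{ for all }b\in B\}\qquad(c\in\cA,\ \lambda\in X^*(T)).$$
Expressions $\sum a_iu_i$, with $a_i$ regular functions and $u_i\in U(\g)$, which carry such vectors to such vectors are the arrows of a quiver with relations $Q$.

\begin{fdefinition}[cf. Definition \ref{cat}]
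The category $\fC(X)^+$ consists of the representations of $Q$ which are finitely generated over $k[c]^U$ on each chart $c$, and whose value on a smaller chart is induced from their value on a larger one. The full subcategory $\fC(X)$ is cut out by a nilpotency condition: every vector is killed by almost all members of certain explicit sequences of arrows.
\end{fdefinition}

\begin{fexamples}
\begin{enumerate}
\item If $X$ is toric and $\cA$ consists of all invariant affine open sets, the arrows are monomials, and $\fC(X)=\fC(X)^+$ is Perling's category for coherent sheaves.
\item For a projectively embedded flag variety there is one chart, and we recover the quivers used for homogeneous bundles by Bondal--Kapranov \cite{BoK} and Hille \cite{Hi}.
\item If $X$ is spherical, all the spaces $\Xi(\cE)(c,\lambda)$ are finite dimensional. If $X$ is also projective, the charts can be indexed by the faces of a moment polytope (\S\ref{sph}).
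\end{enumerate}
\end{fexamples}

Our main result is the following.

\begin{ftheorem}[cf. Theorem \ref{main}]\label{imain}
Let $X$ be any normal $G$-variety.
\begin{enumerate}
\item The functor $\Xi:\Coh^GX\to\fC(X)$ is an equivalence of abelian categories.
\item If $X$ is complete, then $\fC(X)=\fC(X)^+$.
\item The functor $\Xi$ identifies $D^b(\Coh^GX)$ with the full subcategory of $D^b(\Rep Q)$ formed by the complexes with cohomology in $\fC(X)$.
\end{enumerate}
\end{ftheorem}

Part 1 follows from the local structure theorem by fairly formal arguments. The substance lies in parts 2 and 3. Part 2 says that on a complete variety, the actions of $\g$ on the charts always integrate to an action of $G$. This can fail without completeness (Example \ref{plane}). Both parts can fail if some charts are discarded, even when the remaining ones meet every orbit (Theorem \ref{wond} and Example \ref{P3}). Their proofs rest on one observation, Proposition \ref{dom}: on a projective space, after a large twist, a highest weight vector defined on all the charts has dominant weight.

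The quiver is built from the coordinate rings of the charts, so it is as explicit as they are. For group completions we can write everything down. Let $\Sigma$ be a fan in the dominant chamber of $K$, possibly singular. Let $X(\Sigma)$ be the associated embedding of $K$, and $Z(\Sigma)$ the associated toric variety. Each simple root $\alpha_i$ of $K$ gives a regular function $z^{\alpha_i}$ on $Z(\Sigma)$.

\begin{ftheorem}[cf. Theorem \ref{group}]\label{igroup}
The $K\times K$-equivariant coherent sheaves on $X(\Sigma)$ are equivalent to the coherent sheaves on $Z(\Sigma)$ which are equivariant for the maximal torus of $K\times K$ and carry endomorphisms $E_i,F_i$ of weights $(\alpha_i,0)$, $(0,-\alpha_i)$, subject to the Serre relations and to
$$[E_i,F_j]=\delta_{ij}\langle\alpha_i^\vee,\lambda+\mu\rangle z^{\alpha_i}\quad\text{on sections of weight }(\lambda,\mu).$$
\end{ftheorem}

For locally free sheaves this is Kato's theorem, and his transversality condition expresses the weight of $F_i$ (\S\ref{comp}). The Lie algebra generated by these operators and the diagonal torus is that of the stabilizer group scheme which appears in \cite{AP} and in \cite[Appendix D]{DG}.

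A wonderful variety has one toric chart $c$, the complement of its colors. We determine when this chart suffices, with no nilpotency condition, as in Theorem \ref{igroup}.

\begin{ftheorem}[= Theorem \ref{wond}]
Let $X$ be a wonderful variety for a simply connected semisimple group $G$. Restriction identifies $\Coh^GX$ with the representations of the part of $Q$ over $c$ which are finitely generated over $k[c]^U$ if, and only if, no spherical root of $X$ is a multiple of a simple root.
\end{ftheorem}

The use of $B$-stable affine charts comes from Luna and Vust \cite{LV}. The computation of sheaf cohomology on flag varieties through Lie algebra cohomology and the BGG resolution, which we adapt for part 3, goes back to Bott and to \cite{BGG}; see also \cite{LQ}. Like \cite{Ka}, we do not treat positive characteristic, where taking $U$-invariants is not exact even when $X$ is a point.

In \S\ref{notation} we define the charts, the quiver and the functor $\Xi$. In \S\ref{found} we interpret representations of $Q$ as sheaves with an action of $\g$. In \S\ref{nil} we study the nilpotency condition. The main theorem is proved in \S\ref{MT}, and its consequences for spherical varieties are in \S\ref{cons}.

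\section{Notation and Terminology}\label{notation}
\subsection{Notation on algebraic groups}\label{groups}
Lie algebras are denoted by German letters. For a simple root $\alpha$ we fix a root vector $f_\alpha$ of weight $-\alpha$. For a $B$-module $M$, we write $M^U_\lambda$ for the space of $U$-invariant vectors of weight $\lambda$. The irreducible $G$-module with highest weight $\mu$ is $V_\mu$.

Let $P$ be a parabolic subgroup. A $\g$-module is \emph{$P$-rational} if the action of $\mathfrak p$ is the differential of a rational action of $P$. That action is then unique, and $\g$-submodules and quotients are again $P$-rational.

We use two standard facts \cite[\S1.4, \S2.6]{Hu}. Let $m$ be a vector of weight $\mu\in X^*(T)$ in a $\g$-module, with $\mathfrak um=0$, and put $d_\alpha=\langle\alpha^\vee,\mu\rangle+1$.
\begin{itemize}
\item[(a)] If $d_\alpha>0$, then $f_\alpha^{d_\alpha}m$ is killed by $\mathfrak u$. Its weight $\mu-d_\alpha\alpha$ is not dominant.
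\item[(b)] If $\mu$ is dominant, then $U(\g)m$ is finite dimensional exactly when $f_\alpha^{d_\alpha}m=0$ for all simple $\alpha$. It is then a quotient of $V_\mu$.
\end{itemize}

\subsection{Charts and atlases}\label{charts}
From now on $X$ is a separated $G$-scheme of finite type which is \emph{locally linear}: it is covered by $G$-stable open sets admitting equivariant immersions into projective spaces of $G$-modules. Every normal $G$-variety is locally linear, by Sumihiro's theorem \cite{Su}.

\begin{definition}
A \emph{chart} is a nonempty affine open set of the form $c=X_s:=\{s\ne0\}$, where $s$ is a $B$-eigensection of an equivariant line bundle $\cL$ on a $G$-stable open subset of $X$. The weight $\chi$ of $s$ is dominant. We denote by $P_c=L_cN_c$ the stabilizer of the line $ks$, with unipotent radical $N_c$ and Levi subgroup $L_c\supset T$.
\end{definition}

The chart $c$ is $P_c$-stable, and the simple roots of $L_c$ are those with $\langle\alpha^\vee,\chi\rangle=0$.

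\begin{lemma}
If $c'\subset c$ are charts, then $P_{c'}\subset P_c$. In particular, $P_c$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root of $L_{c'}$, and let $x\in c'$ be a closed point. The function $g\mapsto g^{-1}s(gx)$ on the group $SL_2$ attached to $\alpha$ has no zeros, so it is constant. Restricting it to the torus gives $\langle\alpha^\vee,\chi\rangle=0$.
\end{proof}

Choose $G$-stable open sets $X^1,\dots,X^r$ covering $X$, finite dimensional $G$-modules $W_j$, and \emph{affine} $G$-morphisms
$$\phi_j:X^j\to\Proj\Sym W_j.$$
Such data exist. Indeed, if $X^j$ is locally closed in a projective space, take for $W_j$ the forms of a large degree which vanish on $\overline{X^j}\setminus X^j$. If $X$ is closed in a projective space, we may take $r=1$ and the inclusion.

The algebra $R=\Sym(W_1\oplus\dots\oplus W_r)$ is $\mathbb N^r$-graded, and $R^U$ is finitely generated \cite{Gr}. Fix generators $s_1,\dots,s_t$ of $R^U$ which are multihomogeneous $B$-eigenvectors of nonzero degree. Any such eigenvector $s$ defines a section of a line bundle on $\bigcap_{j\in J}X^j$, where $J$ is the support of its degree. The morphism from this intersection to $\prod_{j\in J}\Proj\Sym W_j$ is affine because $X$ is separated. Hence $X_s$ is a chart if it is nonempty, and $X_{ss'}=X_s\cap X_{s'}$.

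\begin{definition}
For $\emptyset\ne I\subset\{1,\dots,t\}$ put $c_I=\bigcap_{i\in I}X_{s_i}$. The \emph{atlas} $\cA$ is the set of nonempty open sets among the $c_I$. Their union is denoted by $X^\circ$.
\end{definition}

The $s_i$ lying in $\Sym W_j$ generate $(\Sym W_j)^U$. Since $W_j$ is spanned by translates of $B$-eigenvectors, the translates of the corresponding charts cover $X^j$. Thus $X^\circ$ meets every orbit. We fix an atlas in what follows.

\subsection{The category $\fC(X)$}
Let $c$ be a chart and let $\lambda\in X^*(T)$ be dominant for $L_c$. Let $V_c(\lambda)$ be the irreducible $P_c$-module with a highest weight vector $v_\lambda$ of weight $\lambda$, and put
$$\Delta_c(\lambda):=U(\g)\otimes_{U(\mathfrak p_c)}V_c(\lambda).$$
For every $P_c$-rational $\g$-module $M$ we have
\begin{equation}\label{verma}
\Hom_\g(\Delta_c(\lambda),M)=M^U_\lambda.
\end{equation}

\begin{definition}[The quiver $Q$]
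The vertices of $Q$ are the pairs $(c,\lambda)$ with $c\in\cA$ and $\lambda$ dominant for $L_c$. The space of arrows from $(c,\lambda)$ to $(c',\mu)$ is
$$\big(k[c']\otimes\Delta_c(\lambda)\big)^U_\mu\quad\text{if }c'\subset c,$$
and is zero otherwise. If $q$ is such an arrow, and $q'=\sum a_i\otimes u_iv_\mu$ is an arrow from $(c',\mu)$ to $(c'',\nu)$, with $u_i\in U(\g)$, then
$$q'\circ q:=\sum a_i\,(u_iq)|_{c''}.$$
\end{definition}

The composition is well defined by \eqref{verma}. It makes $Q$ a $k$-linear category, that is, a quiver with relations. We write $\Rep Q$ for the category of linear functors from $Q$ to vector spaces.

Let $Q(c,c')$ be the direct sum of the spaces of arrows from vertices over $c$ to vertices over $c'$. For $M\in\Rep Q$, the space $M(c):=\bigoplus_\lambda M(c,\lambda)$ is a module over $Q(c):=Q(c,c)$. The arrows lying in $k[c]\otimes V_c(\lambda)$ span a subalgebra $Q^0(c)$. The arrows $a\otimes v_\lambda$ make $M(c)$ a $k[c]^U$-module.

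For each $c$, fix a section $s$ defining it, of weight $\chi$. For a simple root $\alpha$ which is not a root of $L_c$, and for large $n$, fact (a) provides an arrow
$$\theta_{\alpha,n}:=s^{-n}f_\alpha^{\,d}(s^n\otimes v_\lambda):(c,\lambda)\to(c,\lambda-d\alpha),\qquad d=\langle\alpha^\vee,\lambda+n\chi\rangle+1.$$

\begin{definition}[Categories $\fC(X)^+$ and $\fC(X)$]\label{cat}
The full subcategory $\fC(X)^+\subset\Rep Q$ consists of the $M$ such that:
\begin{itemize}
\item[(F)] $M(c)$ is finitely generated over $k[c]^U$ for every $c$;
\item[(G)] $Q(c,c')\otimes_{Q(c)}M(c)\to M(c')$ is bijective whenever $c'\subset c$.
\end{itemize}
The full subcategory $\fC(X)\subset\fC(X)^+$ is defined by the following condition on every chart $c\in\cA$.
\begin{itemize}
\item[(N)] {\bf(Nilpotency condition)} For each $m\in M(c,\lambda)$ and each simple root $\alpha$ outside $L_c$, we have $\theta_{\alpha,n}m=0$ for $n\gg0$.
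\end{itemize}
\end{definition}

\subsection{The functor $\Xi$}
For an equivariant quasi-coherent sheaf $\cE$ on $X$, put $\Xi(\cE)(c,\lambda):=\cE(c)^U_\lambda$. An arrow $\sum a_i\otimes u_iv_\lambda$ ending over $c'$ acts by $m\mapsto\sum a_i\,(u_im)|_{c'}$. By \eqref{verma}, this defines a functor $\Xi$ with values in $\Rep Q$.

\section{Foundational results}\label{found}
A \emph{$\g$-sheaf} on an open subset of $X$ is a quasi-coherent sheaf with an action of $\g$ such that $\xi(am)=\xi(a)m+a\xi(m)$. An equivariant sheaf restricts to a $\g$-sheaf on every open set.

\subsection{Modules on a chart}
Let $c=X_s$ be any chart, and abbreviate $A=k[c]$ and $P_c=P=LN$. Let $\fH^0(c)$ be the category of $P$-equivariant $A$-modules. Let $\fH(c)$ be the category of $P$-rational modules of sections of $\g$-sheaves on $c$. There is a forgetful functor $\fH(c)\to\fH^0(c)$.

The first assertion below is the local structure theorem of \cite{BLV}. We recall Knop's proof \cite{Kn2}, since we need it for schemes.

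\begin{lemma}\label{lst}
\begin{enumerate}
\item There is an $L$-stable closed subscheme $Z\subset c$ such that the action map $N\times Z\to c$ is an isomorphism. For any such $Z$ and any $M\in\fH^0(c)$, we have $M=k[N]\otimes M^N$ and $M^N\cong M|_Z$.
\item The functor $M\mapsto M^U$ is exact and faithful on $\fH^0(c)$. In particular, $M\mapsto M^P=M^U_0$ is exact.
\item The algebra $A^U$ is finitely generated. A module $M\in\fH^0(c)$ is finitely generated over $A$ exactly when $M^U$ is finitely generated over $A^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\xi s/s$, for $\xi\in\g$, define a $P$-morphism from $c$ to the affine space of linear forms on $\g$ which restrict to $\chi$ on $\mathfrak p$. Since $\langle\beta^\vee,\chi\rangle\ne0$ for every root $\beta$ of $N$, this affine space is isomorphic to $P/L$. Take for $Z$ the fiber over the base point. The assertions about $M$ are descent along $N\times Z\to Z$.

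Now $M^U=(M^N)^{U\cap L}$ and $L$ is linearly reductive, which gives 2. Further, $M^U=(M^N\otimes k[L/(U\cap L)])^L$, and $k[L/(U\cap L)]$ is finitely generated \cite{Gr}. Hilbert's finiteness theorem shows that $A^U$ is finitely generated, and that $M^U$ is finitely generated if $M$ is. Conversely, finitely many generators of $M^U$ lie in a finitely generated $P$-stable submodule, which equals $M$ by 2.
\end{proof}

We can describe $\fH(c)$ on $Z$ alone. The $A$-module $A\otimes\g$ is a Lie algebroid for the bracket
$$[a\xi,b\eta]=ab[\xi,\eta]+a\xi(b)\eta-b\eta(a)\xi.$$
Let $\mathfrak a\subset k[Z]\otimes\g$ consist of the elements whose vector fields are tangent to $Z$. It is a Lie algebroid on $Z$, and it contains $\mathfrak l$.

\begin{proposition}\label{slice}
We have $k[Z]\otimes\g=\mathfrak a\oplus(k[Z]\otimes\mathfrak n)$. Restriction to $Z$ is an equivalence from $\fH(c)$ to the category of modules over the Lie algebroid $\mathfrak a$ on which $\mathfrak l$ integrates to a rational action of $L$.
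\end{proposition}

\begin{proof}
Write $A=k[N]\otimes k[Z]$, and let $\mathcal K\subset A\otimes\g$ consist of the elements which kill $k[N]$. It is a $P$-stable Lie subalgebroid. Since $\mathfrak n$ trivializes the tangent bundle of $N$, we have $A\otimes\g=\mathcal K\oplus(A\otimes\mathfrak n)$. By Lemma \ref{lst}, $\mathcal K=k[N]\otimes\mathcal K^N$ and $\mathcal K^N\cong\mathcal K|_Z=\mathfrak a$.

The elements of $\mathcal K^N$ commute with $\mathfrak n$ and with $k[N]$. Thus $A\otimes\g$ is the product of the tangent algebroid of $N$ with $\mathfrak a$. To extend the action of $\mathfrak n$ on $k[N]\otimes M^N$ to $A\otimes\g$ is therefore the same as to give an action of $\mathfrak a$ on $M^N$. Finally, $\xi\in\mathfrak l$ differs from the corresponding element of $\mathcal K^N$ by an element of $A\otimes\mathfrak n$, because $N$ acts trivially on $\mathfrak p/\mathfrak n$. So the two act in the same way on $M^N$.
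\end{proof}

\subsection{Representations of $Q$ as sheaves}
Let $\fH$ be the abelian category of families $(M_c)_{c\in\cA}$ with $M_c\in\fH(c)$, equipped with transitive restriction maps $M_c\to M_{c'}$ for $c'\subset c$ which commute with $k[c]$ and $\g$. The exact functor $M\mapsto M_c$ has an exact left adjoint $c_!$, given by
$$(c_!M)_{c'}=k[c']\otimes_{k[c]}M\ \text{ if }c'\subset c,\qquad(c_!M)_{c'}=0\ \text{ otherwise}.$$
Call a coherent $\g$-sheaf $\cE$ on $X^\circ$ \emph{admissible} if $\cE(c)$ is $P_c$-rational for all $c\in\cA$.

\begin{proposition}\label{morita}
Taking $U$-invariants identifies $\fH$ with $\Rep Q$, and identifies $\fH(c)$ and $\fH^0(c)$ with the modules over $Q(c)$ and $Q^0(c)$. It identifies admissible sheaves with the objects of $\fC(X)^+$. An admissible sheaf $\cE$ is locally free exactly when each $\cE(c)^U$ is projective over $Q^0(c)$.
\end{proposition}

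\begin{proof}
By \eqref{verma}, the object $c_!(k[c]\otimes\Delta_c(\lambda))$ represents the functor $M\mapsto(M_c)^U_\lambda$. By Lemma \ref{lst}, these objects form a set of compact projective generators of $\fH$. The full subcategory which they span is $Q^{\rm op}$, by the definition of $Q$. Morita theory gives $\fH\cong\Rep Q$. The same argument applies to $\fH(c)$ and $\fH^0(c)$, with the generators $k[c]\otimes\Delta_c(\lambda)$ and $k[c]\otimes V_c(\lambda)$.

The natural map $Q(c,c')\otimes_{Q(c)}M_c^U\to(k[c']\otimes_{k[c]}M_c)^U$ is bijective. Indeed, both sides are right exact, commute with direct sums, and agree on the generators. By Lemma \ref{lst}, condition (G) therefore says that $k[c']\otimes_{k[c]}M_c=M_{c'}$, and (F) says that $M_c$ is finitely generated. As $\cA$ is closed under nonempty intersections, such families are the admissible sheaves.

A finitely generated projective object of $\fH^0(c)$ is a summand of a free $k[c]$-module. Conversely, if $M_c$ is finitely generated and projective over $k[c]$, then $\Hom_{k[c]}(M_c,-)^{P_c}$ is exact by Lemma \ref{lst}.
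\end{proof}

\subsection{Extension of morphisms}
\begin{lemma}\label{support}
Let $\cE$ be a coherent $\g$-sheaf on an open set $\Omega$. The closure in $X$ of each irreducible component of its support is $G$-stable.
\end{lemma}

\begin{proof}
The annihilator of $\cE$ is $\g$-stable. In characteristic zero, the minimal primes over an ideal stable under a derivation are also stable \cite{Se}. Hence $\g$ is tangent to each reduced component $Y$ of the support. The differential of the action map $G\times Y\to X$ then has rank $\dim Y$ on a dense open set. So the irreducible set $\overline{GY}$ has dimension $\dim Y$, and equals $\overline Y$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Omega'\subset\Omega$ be open sets with $G\Omega'=G\Omega$. Restriction of coherent $\g$-sheaves from $\Omega$ to $\Omega'$ is fully faithful.
\end{lemma}

\begin{proof}
By Lemma \ref{support}, a coherent $\g$-sheaf on $\Omega$ which vanishes on $\Omega'$ is zero. Let $j:\Omega'\to\Omega$ be the inclusion, and put $\mathcal H=\sHom(\cE,\cF)$ for coherent $\g$-sheaves $\cE,\cF$. The kernel of $\mathcal H\to j_*j^*\mathcal H$ vanishes on $\Omega'$, so it is zero. Let $h$ be a $\g$-invariant section of $j_*j^*\mathcal H$. Then $(\mathcal H+\cO h)/\mathcal H$ is a coherent $\g$-sheaf vanishing on $\Omega'$, so $h$ is a section of $\mathcal H$.
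\end{proof}

\begin{corollary}\label{glue}
Let $\Omega\subset X$ be an open set which meets every orbit.
\begin{enumerate}
\item For equivariant sheaves $\cE$ and $\cF$, with $\cE$ coherent and $\cF$ quasi-coherent, the equivariant morphisms $\cE\to\cF$ are the same as the morphisms of $\g$-sheaves $\cE|_\Omega\to\cF|_\Omega$.
\item Let $\cE$ be a coherent $\g$-sheaf on $\Omega$, and let $\Omega_i\subset\Omega$ be open sets with $\bigcup G\Omega_i=X$. If each $\cE|_{\Omega_i}$ extends to an object of $\Coh^G(G\Omega_i)$, then $\cE$ extends to an object of $\Coh^GX$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\cF$ is the union of its coherent equivariant subsheaves, we may assume that it is coherent. As $G$ is connected, a morphism on $X$ which commutes with $\g$ is equivariant. So 1 follows from Lemma \ref{rigid}.

For 2, let $\cF_i$ be the extensions. By Lemma \ref{rigid}, the isomorphism $\cF_i\cong\cE$ extends from $\Omega_i$ to $\Omega\cap G\Omega_i$. By 1, the resulting isomorphisms $\cF_i\cong\cF_j$ extend uniquely to equivariant isomorphisms on $G\Omega_i\cap G\Omega_j$. Uniqueness gives the cocycle condition.
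\end{proof}

\section{The nilpotency condition}\label{nil}
\subsection{Integration on one chart}
Let $c=X_s$ be any chart, where $s$ is a section of $\cL$ of weight $\chi$. For $M\in\fH(c)$, condition (N) says that for $m\in M^U_\lambda$, for $\alpha$ outside $L_c$, and for $n\gg0$,
\begin{equation}\label{N}
f_\alpha^{\langle\alpha^\vee,\lambda+n\chi\rangle+1}(s^nm)=0\quad\text{in }\cL^n(c)\otimes_{k[c]}M.
\end{equation}

\begin{proposition}\label{one}
Let $M\in\fH(c)$ be finitely generated over $k[c]$. Then $M$ extends to an equivariant coherent sheaf on $Gc$ exactly when it satisfies {\rm(N)}. In particular, {\rm(N)} does not depend on $s$.
\end{proposition}

\begin{proof}
Suppose that $M=\cF(c)$. For large $n$, the section $s^nm$ extends to a section of $\cL^n\otimes\cF$ on $Gc$. So it generates a finite dimensional $\g$-module, and \eqref{N} holds by fact (b).

Conversely, assume (N), and let $m\in M^U_\lambda$. For large $n$, the weight $\mu=\lambda+n\chi$ is dominant. Equation \eqref{N} also holds for the simple roots of $L_c$, because the ambient module is $P_c$-rational. By (b), $s^nm$ generates a quotient of $V_\mu$. This gives a morphism $(V_\mu\otimes\cL^{-n})(c)\to M$ in $\fH(c)$ whose image contains $m$.

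By Lemma \ref{lst}, finitely many such morphisms give a surjection $\cF_0(c)\to M$, with $\cF_0$ an equivariant vector bundle on $Gc$. Its kernel satisfies (N), since $\cF_0(c)$ does. Repeating the argument, we obtain a presentation $\cF_1(c)\to\cF_0(c)\to M\to0$. By Corollary \ref{glue}, the first map extends to an equivariant morphism on $Gc$. Its cokernel extends $M$.
\end{proof}

\begin{lemma}\label{cone}
Let $\alpha$ be a simple root outside $L_c$. Suppose that $-\alpha$ does not lie in the convex cone spanned by the weights of $k[c]^U$. Then every $M\in\fH(c)$ which is finitely generated over $k[c]$ satisfies {\rm(N)} for $\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{lst}, the cone is closed, and the weights of $M^U$ lie in finitely many translates of it. The vector $\theta_{\alpha,n}m$ has weight $\lambda-d\alpha$, where $d\to\infty$ as $n\to\infty$. For large $n$ this is not a weight of $M^U$.
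\end{proof}

\subsection{Dominance on a projective space}
In this subsection $X=\PP:=\Proj R$, where $R=\Sym W$. Its atlas is given by homogeneous $B$-eigenvectors $s_1,\dots,s_t$ generating $R^U$.

\begin{proposition}\label{dom}
Let $\cE$ be an admissible sheaf on $\PP^\circ$. For all sufficiently large $n$:
\begin{enumerate}
\item the \v Cech complex $\bigoplus_{|I|=\bullet+1}\cE(n)(c_I)^U$ is exact in positive degrees;
\item every weight of its zeroth cohomology $\Gamma(\PP^\circ,\cE(n))^U$ is dominant.
\end{enumerate}
\end{proposition}

\begin{proof}
The projective variety $Y=\Proj R^U$ is covered by the affine open sets $\Spec k[c_I]^U$. Each inclusion $c_{I'}\subset c_I$ with $I\subset I'$ is obtained by inverting a $U$-invariant function, and this commutes with taking $U$-invariants. By Lemma \ref{lst}, the modules $\cE(n)(c_I)^U$ therefore glue to a coherent sheaf $\cE_n$ on $Y$.

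Let $e$ be a common multiple of the degrees of the $s_i$. Then $\cO_Y(e)$ is an ample line bundle, and $\cE_{n+e}=\cE_n\otimes\cO_Y(e)$. Serre's theorems, applied to $\cE_0,\dots,\cE_{e-1}$, give assertion 1. They also show that
$$\Gamma:=\bigoplus_{n\ge0}\Gamma(\PP^\circ,\cE(n))^U=\bigoplus_{n\ge0}H^0(Y,\cE_n)$$
is a finitely generated $R^U$-module.

Fix a simple root $\alpha$. Let $\Gamma'\subset\Gamma$ be the sum of the weight spaces whose weights $\mu$ satisfy $\langle\alpha^\vee,\mu\rangle\ge0$. It is a submodule, because the weights of $R^U$ are dominant. We claim that each $s_i$ acts locally nilpotently on $\Gamma/\Gamma'$.

Let $\chi_i$ be the weight of $s_i$. If $\langle\alpha^\vee,\chi_i\rangle>0$, the claim is clear from the weights. Otherwise $\alpha$ is a root of the Levi subgroup of the chart $\PP_{s_i}$. By admissibility, the sections of $\cE(n)$ on this chart form a rational module over the group $SL_2$ attached to $\alpha$. So a homogeneous $m\in\Gamma$ of weight $\mu$ with $\langle\alpha^\vee,\mu\rangle<0$ vanishes on $\PP_{s_i}$. It is therefore killed by a power of $s_i$, and the claim follows.

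Hence $\Gamma/\Gamma'$ is finite dimensional, and it vanishes in large degrees. This holds for every $\alpha$, which proves 2.
\end{proof}

\begin{corollary}\label{projN}
An admissible sheaf $\cE$ on $\PP^\circ$ satisfies {\rm(N)} on each chart $\PP_{s_i}$.
\end{corollary}

\begin{proof}
Let $m\in\cE(\PP_{s_i})^U_\lambda$. For large $n$, the section $s_i^nm$ is the restriction of a weight vector of $\Gamma$. By fact (a), the left side of \eqref{N} is then the restriction of an element of $\Gamma$ of large degree and nondominant weight. Such an element is zero.
\end{proof}

\subsection{Complete schemes}
\begin{proposition}\label{complete}
If $X$ is complete, every admissible sheaf $\cE$ on $X^\circ$ extends to an equivariant coherent sheaf on $X$.
\end{proposition}

\begin{proof}
Fix $j$, and write $\phi=\phi_j$ and $\PP=\Proj\Sym W_j$. Let $s$ be one of the generators $s_i$ lying in $\Sym W_j$. Then $X_s=\phi^{-1}(\PP_s)$, so $\cE(X_s)$ is a module over $A_0=k[\PP_s]$. Call an $A_0$-module with a compatible action of $\g$ \emph{tame} if it is a union of $\g$-stable finitely generated $A_0$-submodules.

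\begin{claim}
For every coherent $\g$-sheaf $\cF$ on $X^\circ$, the module $\cF(X_s)$ is tame.
\end{claim}

\begin{proof}[Proof of Claim]
The smash product $D=A_0\rtimes U(\g)$ is noetherian, since its associated graded ring is $A_0\otimes\Sym\g$. It follows that tame modules are closed under extensions. Indeed, if $M'$ and $M/M'$ are tame and $m\in M$, then $Dm\cap M'$ and the image of $Dm$ in $M/M'$ are finitely generated over $D$, hence over $A_0$.

We use noetherian induction on the support of $\cF$. By Lemma \ref{support}, its components come from closed $G$-subvarieties of $X$. A product of their ideals kills $\cF$. After filtering, we may thus assume that $\cF$ is a sheaf on $X_1\cap X^\circ$ for an integral closed $G$-subscheme $X_1$. The torsion subsheaf is $\g$-stable, because $am=0$ implies $a^2\xi m=0$, and it has smaller support. So we may assume that $\cF$ is torsion free on $X_1\cap X^\circ$, and also that $X_1$ meets $X_s$.

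Let $\widetilde X$ be the normalization of the closure of the graph of $\phi$ in $X_1\times\PP$. It has $G$-morphisms $\pi:\widetilde X\to X_1$ and $\psi:\widetilde X\to\PP$. Since $X$ is complete, the normal variety $\tilde c=\psi^{-1}(\PP_s)$ is proper over $\PP_s$. Let $D_\infty$ be the sum of the prime divisors of $\widetilde X$ lying in $\pi^{-1}(X_1\setminus X^j)$. Each of them is $G$-stable, so its generic point maps into $X^\circ$. The generic point of any other prime divisor of $\tilde c$ maps into $X_s$.

Therefore $\pi^*\cF$ is defined outside a subset of $\tilde c$ of codimension at least two. Let $\cF_n$ be the coherent reflexive sheaf on $\tilde c$ which agrees with $(\pi^*\cF/\text{torsion})(nD_\infty)$ in codimension one. Then $\Gamma(\tilde c,\cF_n)$ is a finitely generated $A_0$-submodule of the generic fiber of $\cF$. It is $\g$-stable, being the intersection of the stalks of $\cF_n$ in codimension one. The union of these modules over $n$ contains $\cF(X_s)$, which is therefore tame.
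\end{proof}

The direct image $\cE'=\phi_*(\cE|_{\phi^{-1}\PP^\circ})$ is a $\g$-sheaf on $\PP^\circ$, and it is the union of its coherent subsheaves. By the Claim, each coherent subsheaf generates a coherent $\g$-subsheaf. The latter is admissible, since rationality passes to submodules. Corollary \ref{projN} now shows that $\cE$ satisfies (N) on $X_s$.

As $j$ and $s$ vary, the sets $GX_s$ cover $X$. We conclude by Proposition \ref{one} and Corollary \ref{glue}.
\end{proof}

\section{Main theorem}\label{MT}
\begin{theorem}\label{main}
Let $X$ be a separated, locally linear $G$-scheme of finite type, for instance a normal $G$-variety. Fix any atlas of $X$.
\begin{enumerate}
\item The functor $\Xi:\Coh^GX\to\fC(X)$ is an exact equivalence. A sheaf $\cE$ is a vector bundle exactly when $\Xi(\cE)(c)$ is projective over $Q^0(c)$ for every $c\in\cA$.
\item If $X$ is complete, then $\fC(X)=\fC(X)^+$.
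\item The functor $\Xi:D^b(\Coh^GX)\to D^b(\Rep Q)$ is fully faithful. Its essential image consists of the complexes with cohomology in $\fC(X)$.
\end{enumerate}
\end{theorem}

\begin{example}[Completeness is needed in part 2]\label{plane}
Let $G=SL_2$ and $X=\mathbb A^2\setminus\{0\}$, with $e=x\partial_y$, $f=y\partial_x$ and $h=x\partial_x-y\partial_y$. The affine morphism $X\to\PP^1$ gives an atlas with the single chart $c=\{x\ne0\}$. The operators $e$, $h$ and $f+x^{-2}$ define a new action of $\g$ on $k[c]$, and hence an object of $\fC(X)^+$. The nilpotent element $f$ of the isotropy algebra at $(1,0)$ acts on the fiber by $1$. So this object does not come from an equivariant sheaf.
\end{example}

\subsection{Proof of parts 1 and 2}
The functor $\Xi$ is exact by Lemma \ref{lst}. By Proposition \ref{morita}, we may regard it as restriction to $X^\circ$, with values in admissible sheaves. It is fully faithful by Corollary \ref{glue}. Its essential image is $\fC(X)$ by Proposition \ref{one} and Corollary \ref{glue}. The criterion for vector bundles is in Proposition \ref{morita}, since $X^\circ$ meets every orbit. Part 2 follows from Proposition \ref{complete}. \qed

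\subsection{Standard complexes}\label{std}
For a parabolic subgroup $P\supset B$, put
$$D^P_q:=U(\g)\otimes_{U(\mathfrak p)}\textstyle\bigwedge^q(\g/\mathfrak p).$$
These modules form the relative standard complex, which is a resolution of $k$ \cite[\S9]{BGG}. For $P'\subset P$ there is a natural surjection of complexes $D^{P'}_\bullet\to D^P_\bullet$.

We use the BGG resolution in the following form \cite{BGG}, \cite[\S\S6.2--6.5]{Hu}. For a dominant weight $\lambda$, there is a decomposition of complexes of $\g$-modules
$$D^B_\bullet\otimes V_\lambda=C_\bullet\oplus C'_\bullet,$$
where $C'_\bullet$ is exact, and $C_q$ is the direct sum of the Verma modules with highest weights $w\cdot\lambda=w(\lambda+\rho)-\rho$. Here $w$ runs over the elements of length $q$ of the Weyl group.

\begin{lemma}\label{bgg}
Let $c$ be a chart, and put $P=P_c$.
\begin{enumerate}
\item For any $P$-rational $\g$-module $M$, we have
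$$\Hom_\g(D^B_q,M)=\Hom_\g(D^P_q,M)=\big(M\otimes\textstyle\bigwedge^q(\g/\mathfrak p)^*\big)^P.$$
This is an exact functor on $\fH(c)$.
\item For $M\in\fH(c)$, the complex $\Hom_\g(C'_\bullet,M)$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The $B$-module $\bigwedge^q(\g/\mathfrak b)^*$ is filtered by the modules $\bigwedge^{q-i}(\g/\mathfrak p)^*\otimes\bigwedge^i(\mathfrak p/\mathfrak b)^*$, and the one with $i=0$ is a submodule. For a rational $P$-module $M'$ we have
$$\big(M'\otimes\textstyle\bigwedge^i(\mathfrak p/\mathfrak b)^*\big)^B=\big(M'\otimes H^0(P/B,\Omega^i)\big)^P.$$
This is $(M')^P$ for $i=0$, and is zero for $i>0$. The equalities in 1 follow, and exactness comes from Lemma \ref{lst}.

Apply 1 to $M\otimes V_\lambda^*$. We see that $D^P_\bullet\otimes V_\lambda$ is the largest $P$-rational quotient of $D^B_\bullet\otimes V_\lambda$, and that each $k[c]\otimes D^P_q\otimes V_\lambda$ is projective in $\fH(c)$. So the largest $P$-rational quotient $\bar C'_\bullet$ of $C'_\bullet$ is a direct summand of $D^P_\bullet\otimes V_\lambda$, and it is exact in positive degrees. It is exact in degree zero because it is a quotient of $C'_\bullet$. Thus $k[c]\otimes\bar C'_\bullet$ is a bounded exact complex of projective objects. Hence
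$$\Hom_\g(C'_\bullet,M)=\Hom_{\fH(c)}(k[c]\otimes\bar C'_\bullet,M)$$
is exact.
\end{proof}

For an equivariant quasi-coherent sheaf $\cF$, let $\HH^n(\cF)$ be the total cohomology of the double complex
\begin{equation}\label{double}
\bigoplus_{|I|=p+1}\Hom_\g\big(D^B_q,\cF(c_I)\big).
\end{equation}
By Lemma \ref{bgg}, $\HH^\bullet$ is a $\delta$-functor, and it commutes with filtered colimits. By Corollary \ref{glue}, $\HH^0(\cF)=\Gamma(X,\cF)^G$.

Let $a,p:G\times X\to X$ be the action and the projection. The exact functor $\Av=a_*p^*$ is right adjoint to the functor which forgets the equivariant structure. Every equivariant quasi-coherent sheaf embeds into $\Av\cJ$ for an injective quasi-coherent sheaf $\cJ$, and $\Av\cJ$ is injective among equivariant sheaves. Recall that $\cJ$ is a direct sum of injective hulls of residue fields $\kappa(x)$, where the points $x$ need not be closed. We regard $\kappa(x)$ as a sheaf on $X$ by direct image.

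\begin{lemma}\label{acyclic}
For every point $x\in X$ and every $n>0$, we have $\HH^n(\Av\kappa(x))=0$.
\end{lemma}

\begin{proof}
First consider $\PP=\Proj R$, with the total grading on $R$ and the atlas given by $s_1,\dots,s_t$. Let $\cF\in\Coh^G\PP$, and choose $l\geq 0$ so large that Proposition \ref{dom} holds for $\cF(l)$. By Lemma \ref{bgg}, for any dominant $\lambda$, the groups $\HH^\bullet(\cF(l)\otimes V_\lambda^*)$ are computed by a double complex with terms
$$\bigoplus_{|I|=p+1}\ \bigoplus_{\ell(w)=q}\cF(l)(c_I)^U_{w\cdot\lambda}.$$
The weight $w\cdot\lambda$ is dominant only for $w=1$. So Proposition \ref{dom} shows that the cohomology in the \v Cech direction is concentrated at $p=q=0$. Consequently the embedding $\cF\to\cF(l)\otimes R_l^*$ kills $\HH^n$ for all $n>0$.

For quasi-coherent $\cF$, a class in $\HH^n(\cF)$ comes from a coherent subsheaf. Taking a pushout, we see that it is killed by some embedding of $\cF$. So $\HH^n$ vanishes on injective objects for $n>0$. Hence on $\PP$ the functors $\HH^n$ are the derived functors of $\Gamma(\PP,-)^G$, which are $H^n(\PP,-)^G$.

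Now return to $X$, and put $\kappa=\kappa(x)$. The sheaf $\Av\kappa$ is the direct image of $\cO$ under the orbit map $a_x:G_\kappa\to X$. If $x\in X^j$, choose a vector $y_j\in W_j^*\otimes\kappa$ representing $\phi_j(x)$. Otherwise put $y_j=0$. Then $(y_1,\dots,y_r)$ is a $\kappa$-point of $\PP$. Its orbit map $b:G_\kappa\to\PP$ satisfies $b^{-1}(\PP_{s_i})=a_x^{-1}(X_{s_i})$ for all $i$. So the complexes \eqref{double} for $\Av\kappa$ on $X$ and for $b_*\cO$ on $\PP$ coincide. Since $G_\kappa$ is affine, $H^n(\PP,b_*\cO)=0$ for $n>0$.
\end{proof}

\subsection{Proof of part 3}
We identify $\Rep Q$ with $\fH$, so that $\Xi(\cF)=(\cF(c))_{c\in\cA}$.

\begin{lemma}\label{ext}
Let $\cE\in\Coh^GX$, and let $\cF=\Av\cJ$ with $\cJ$ injective. Then $\Ext^n_\fH(\Xi\cE,\Xi\cF)=0$ for $n>0$.
\end{lemma}

\begin{proof}
The morphisms $a$ and $p$ are flat and affine, and $a^*\cE\cong p^*\cE$. Hence
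$$\sExt^n(\cE,\cF)\cong\Av\sExt^n(\cE,\cJ),$$
which is zero for $n>0$. The sheaf $\sHom(\cE,\cJ)$ is a filtered union of finite successive extensions of sheaves $\kappa(x)$. Lemma \ref{acyclic} therefore gives
\begin{equation}\label{van}
\HH^n(\sHom(\cE,\cF))=0\qquad(n>0).
\end{equation}

Write $P_I=P_{c_I}$ when $c_I\neq\emptyset$, and consider the double complex in $\fH$ with terms
\begin{equation}\label{res}
\bigoplus_{|I|=p+1,\ c_I\ne\emptyset}(c_I)_!\big(\cE(c_I)\otimes D^{P_I}_q\big).
\end{equation}
Its total complex is a resolution of $\Xi\cE$. To see this, evaluate at a chart $c$ and take homology in the direction of $q$. What remains is the chain complex, with coefficients in $\cE(c)$, of the simplex with vertex set $\{i\,;\ c\subset X_{s_i}\}$.

The terms of \eqref{res} are acyclic for $\Hom_\fH(-,\Xi\cF)$. Indeed, put $c=c_I$ and $P=P_I$. The forgetful functor $\fH(c)\to\fH^0(c)$ has the exact left adjoint $U(\g)\otimes_{U(\mathfrak p)}-$. By the tensor identity, this adjoint sends $M:=\cE(c)\otimes\bigwedge^q(\g/\mathfrak p)$ to $\cE(c)\otimes D^P_q$. Thus
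$$\Ext^n_\fH\big(c_!(\cE(c)\otimes D^P_q),\Xi\cF\big)=\Ext^n_{\fH^0(c)}(M,\cF(c))=\Ext^n_{k[c]}(M,\cF(c))^P.$$
For the last equality, resolve $M$ by finite sums of modules $k[c]\otimes V_c(\lambda)$, and use the exactness of $P$-invariants. The right side is zero for $n>0$, by the first paragraph.

So $\Ext^\bullet_\fH(\Xi\cE,\Xi\cF)$ is computed by applying $\Hom_\fH(-,\Xi\cF)$ to \eqref{res}. By Lemma \ref{bgg}, the result is the complex \eqref{double} for $\sHom(\cE,\cF)$. Now use \eqref{van}.
\end{proof}

Let $\cE,\cE'\in\Coh^GX$, and choose a resolution $\cE'\to\cF^\bullet$ by sheaves of the form $\Av\cJ$ with $\cJ$ injective. The complex of equivariant morphisms from $\cE$ to $\cF^\bullet$ computes the Ext groups among equivariant quasi-coherent sheaves. These agree with the Ext groups in $\Coh^GX$ \cite[\S2]{AB}. By Corollary \ref{glue}, this complex is $\Hom_\fH(\Xi\cE,\Xi\cF^\bullet)$. By Lemma \ref{ext}, it also computes $\Ext^\bullet_\fH(\Xi\cE,\Xi\cE')$.

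Thus $\Xi$ preserves all Ext groups. Induction on the length of complexes shows that it is fully faithful on $D^b(\Coh^GX)$. Its essential image is then a triangulated subcategory containing $\fC(X)$, so it contains every bounded complex with cohomology in $\fC(X)$. The opposite inclusion holds because $\Xi$ is exact. This completes the proof of Theorem \ref{main}. \qed

\section{Consequences of the main theorem}\label{cons}
\subsection{Spherical varieties}\label{sph}
Let $X$ be a spherical variety, and let $\Lambda$ be the lattice of weights of its rational $B$-eigenfunctions. The weight spaces of $k[c]^U$ have dimension at most one. So by (F), the objects of $\fC(X)^+$ are finite dimensional at every vertex.

Suppose that $X$ is projective, and use the atlas of one projective embedding. The $U$-invariants of the homogeneous coordinate ring form the algebra of a semigroup which spans the cone over the moment polytope. Two monomials define the same chart exactly when each divides a power of the other. This means that they lie in the relative interior of the same face. So $\cA$ is indexed by the faces of the polytope.

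For the abelian category one can also index the charts by the colored fan. For an orbit $O$ in any spherical variety $X$, let $c_O$ be the complement of the $B$-stable prime divisors which do not contain $O$. It is affine and meets $O$ \cite[\S2]{Kn1}, and its complement in $Gc_O$ is the support of an effective Cartier divisor \cite[2.2]{Br}. Hence $c_O$ is a chart.

\begin{corollary}\label{fan}
Restriction identifies $\Coh^GX$ with the category of coherent $\g$-sheaves on $\bigcup_Oc_O$ whose sections over each $c_O$ are $P_{c_O}$-rational and satisfy {\rm(N)}. If $\Lambda\otimes\mathbb Q$ contains no simple root, then {\rm(N)} may be omitted.
\end{corollary}

\begin{proof}
Combine Corollary \ref{glue}, Proposition \ref{one} and Lemma \ref{cone}.
\end{proof}

The last hypothesis holds for every normal equivariant embedding of a reductive group, toroidal or not, because all its weights have the form $(\nu,-\nu)$.

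\subsection{Comparison with Kato's category}\label{comp}
Let $K$ be a connected reductive group with opposite Borel subgroups $T_KU_K$ and $T_KU_K^-$. Let $\alpha_i$ be its simple roots, and put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Let $\tilde K\to K$ be a connected finite cover. The group $G=\tilde K\times\tilde K$ acts on $K$ by $(g_1,g_2)x=g_1xg_2^{-1}$. We take $U=U_K^-\times U_K$, and $T$ is the preimage of $T_K\times T_K$.

Let $\Sigma$ be a fan supported in the dominant chamber of $X_*(T_K)\otimes\mathbb R$. We normalize the toric variety $Z(\Sigma)\supset T_K$ so that $k[Z(\sigma)]$ is spanned by the functions $z^\nu(x)=\nu(x)^{-1}$ with $\nu\in\sigma^\vee$. The $T$-weight of $z^\nu$ is $(\nu,-\nu)$. The toroidal embedding $X(\Sigma)$ of $K$ has the charts
$$c_O\cong U\times Z(\sigma)\qquad(\sigma\in\Sigma),$$
with $P_{c_O}=B$ \cite[\S6.2]{BrK}. The regular embeddings of \cite{Ka} are those with $\Sigma$ smooth.

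\begin{theorem}\label{group}
Restriction to $Z(\Sigma)$ is an equivalence from $\Coh^GX(\Sigma)$ to the category of $T$-equivariant coherent sheaves on $Z(\Sigma)$ equipped with $\cO$-linear endomorphisms $E_i$ and $F_i$, of weights $(\alpha_i,0)$ and $(0,-\alpha_i)$, such that
\begin{gather*}
[E_i,F_j]=\delta_{ij}\langle\alpha_i^\vee,\lambda+\mu\rangle z^{\alpha_i}\quad\text{on sections of weight }(\lambda,\mu),\\
(\operatorname{ad}E_i)^{1-a_{ij}}E_j=(\operatorname{ad}F_i)^{1-a_{ij}}F_j=0\quad\text{for }i\ne j.
\end{gather*}
Vector bundles correspond to vector bundles.
\end{theorem}

\begin{proof}
By Corollary \ref{fan} and Proposition \ref{slice}, it suffices to describe the modules over $\mathfrak a$ on each $Z=Z(\sigma)$, compatibly with restriction to faces. For each positive root $\beta$ of $K$, choose root vectors with $[e_\beta,f_\beta]=\beta^\vee$. The function $z^\beta$ is regular on $Z$. Put
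$$E_\beta=(e_\beta,\,z^\beta e_\beta),\qquad F_\beta=(z^\beta f_\beta,\,f_\beta)\qquad\text{in }k[Z]\otimes\g.$$
The vector field of $(\xi_1,\xi_2)$ vanishes at $x\in T_K$ when $\xi_1=\operatorname{Ad}(x)\xi_2$. So the vector fields of $E_\beta$, of $F_\beta$, and of $(h,h)$ for $h\in\mathfrak t_K$ vanish on $Z$. These elements span a Lie algebra $\mathfrak s$ over $k[Z]$, free of rank $\dim K$, with the pointwise bracket.

The $E_\beta$, the $F_\beta$ and a basis of $\mathfrak t$ form a basis of $k[Z]\otimes\g$ modulo $k[Z]\otimes\mathfrak u$. Hence they form a basis of $\mathfrak a$. The weights of $E_\beta$ and $F_\beta$ are $(\beta,0)$ and $(0,-\beta)$. Thus an $\mathfrak a$-module with a rational action of $T$ is an $X^*(T)$-graded $k[Z]$-module with a graded linear action of $\mathfrak s$, in which $(h,h)$ acts in degree $(\lambda,\mu)$ by $(\lambda+\mu)(h)$.

It remains to present $\mathfrak s$. It is generated by $\mathfrak t_K$ and the elements $E_i=E_{\alpha_i}$ and $F_i=F_{\alpha_i}$. They satisfy the usual Chevalley--Serre relations, except that $[E_i,F_i]=z^{\alpha_i}(\alpha_i^\vee,\alpha_i^\vee)$. Let $\mathfrak s'$ be the Lie algebra over $k[Z]$ defined by these relations. It is the sum of the image of $k[Z]\otimes\mathfrak t_K$, the subalgebra generated by the $E_i$, and the subalgebra generated by the $F_i$. By Serre's theorem, the last two are quotients of $k[Z]\otimes\mathfrak u_K$ and $k[Z]\otimes\mathfrak u_K^-$. So $\mathfrak s'$ is spanned by $\dim K$ elements which map to a basis of $\mathfrak s$, and $\mathfrak s'=\mathfrak s$.

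The last assertion follows from Lemma \ref{lst}.
\end{proof}

Let us recover Kato's theorem, first for $\tilde K=K$. The diagonal of $T$ acts trivially on $Z(\Sigma)$. By Klyachko's theorem \cite{Kl}, a $T$-equivariant vector bundle on $Z(\Sigma)$ amounts to a graded space $V=\bigoplus_\nu V^\nu$, its fiber at the identity, with decreasing graded filtrations $F^\tau(\bullet)$ indexed by the rays of $\Sigma$. These satisfy Klyachko's compatibility condition on each cone, which for smooth cones says that they generate a distributive lattice. The sections of weight $(\lambda,\mu)$ over $Z(\sigma)$ are
$$V^{\lambda+\mu}\cap\bigcap_{\tau\in\sigma(1)}F^\tau(\langle\tau,\mu\rangle).$$
So endomorphisms $E_i,F_i$ of the prescribed weights amount to operators $e_i,f_i$ on $V$, of degrees $\pm\alpha_i$, such that
$$e_iF^\tau(n)\subset F^\tau(n),\qquad f_iF^\tau(n)\subset F^\tau(n-\langle\tau,\alpha_i\rangle).$$
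The relations of Theorem \ref{group} can be tested at the identity, where $z^{\alpha_i}=1$. They say that $V$ is a $K$-module. The displayed inclusions then say that $F^\tau(\bullet)$ is stable under the parabolic subgroup of $\tau$ and satisfies the transversality condition of \cite{Ka}. For general $\tilde K$, one first decomposes the bundle according to the class of $\mu$ modulo $X^*(T_K)$, and argues in the same way on each summand.

\begin{example}[Case $K=PGL_2$]\label{P3}
Here $X=\PP^3$, $G=SL_2\times SL_2$, and $Z(\Sigma)=\Spec k[z]$. Equivariant coherent sheaves on $\PP^3$ are the same as finitely generated $\mathbb Z^2$-graded $k[z]$-modules with $k[z]$-linear operators $E,F$ such that $[E,F]=(\lambda+\mu)z$ in degree $(\lambda,\mu)$. The degrees of $E$, $F$ and $z$ are $(2,0)$, $(0,-2)$ and $(2,-2)$.

The atlas consists of the toric chart $c=\{x_{11}\ne0\}$, the chart $\{\det\ne0\}$, and their intersection. The first chart alone does not suffice for part 3 of Theorem \ref{main}. By \S\ref{std}, the groups $\Ext^q_{\fH(c)}(k[c],k[c])$ are computed by a complex with terms $\bigoplus_{\ell(w)=q}k[z]_{w\cdot0}$. These terms are $k$, $0$ and $k$. So $\Ext^2_{\fH(c)}(k[c],k[c])\ne0$, whereas $H^2(\PP^3,\cO)=0$.
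\end{example}

\subsection{Wonderful varieties}
Let $G$ be semisimple and simply connected, and let $X$ be a wonderful $G$-variety. Its colors are the $B$-stable prime divisors which are not $G$-stable. A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not stable under the minimal parabolic subgroup of $\alpha$. We use the following facts; see \cite[\S1]{Lu} and \cite[\S30]{Ti}.
\begin{itemize}
\item The complement $c$ of the colors is a chart which meets every orbit. The ring $k[c]^U$ is a polynomial ring, and the weights of its generators are the negatives of the spherical roots.
\item Spherical roots are nonnegative combinations of simple roots. A spherical root which is proportional to a simple root $\alpha$ equals $\alpha$ or $2\alpha$.
\item Let $\omega_D$ be the weight of the canonical section of $\cO(D)$. If $\alpha$ does not move $D$, then $\langle\alpha^\vee,\omega_D\rangle=0$. If $\alpha$ is a spherical root, it moves two colors, each with $\langle\alpha^\vee,\omega_D\rangle=1$. If $2\alpha$ is a spherical root, then $\alpha$ moves one color, with $\langle\alpha^\vee,\omega_D\rangle=2$. A color moved by a simple root of one of these two kinds is moved only by simple roots of the same kind.
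\end{itemize}

\begin{theorem}\label{wond}
The functor $\cE\mapsto\cE(c)^U$ is an equivalence from $\Coh^GX$ to the category of $Q(c)$-modules which are finitely generated over $k[c]^U$ if, and only if, no spherical root of $X$ is a multiple of a simple root.
\end{theorem}

\begin{proof}
By Proposition \ref{morita} and Lemma \ref{lst}, the target consists of the objects of $\fH(c)$ which are finitely generated over $k[c]$. The functor is fully faithful by Corollary \ref{glue}. If no spherical root is a multiple of a simple root, then no simple root lies in the cone spanned by the spherical roots. Lemma \ref{cone} and Proposition \ref{one} show that the functor is essentially surjective.

Otherwise, let $D\ne0$ be the reduced sum of the colors moved by the simple roots $\alpha$ for which $\alpha$ or $2\alpha$ is a spherical root. Let $y$ be the canonical section of $\cO(D)$. Its weight pairs with each simple coroot to $0$ or $2$. So this weight is $2\omega$ for a character $\omega$ of $P_c$.

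The map $\xi\mapsto\xi y/y$ is a $1$-cocycle of $\g$ with values in $k[c]$. Hence the rule
$$\xi m=\tfrac12(\xi y/y)\,m$$
defines an action of $\g$ on the free module $M=k[c]m$. The Lie algebra $\mathfrak p_c$ acts on $m$ through $\omega$, so $M\in\fH(c)$.

Suppose that $M=\cF(c)$ with $\cF\in\Coh^GX$. Then $\cF$ is a line bundle, because $c$ meets every orbit. By Corollary \ref{glue}, the map $m^{\otimes2}\mapsto y$ extends to an isomorphism $\cF^{\otimes2}\cong\cO(D)$. This gives $D=2\operatorname{div}(m)$, which is impossible since $D$ is reduced and nonzero.
\end{proof}

\end{document}
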